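# Horseshoes in the monopole sector of the Georgi–Glashow model for every Higgs mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spherically symmetric excitations of the 't Hooft–Polyakov monopole are studied in the full field equations. For every Higgs coupling $\lambda\ge0$ and every large $\mathcal E$, we construct solutions of unit charge and energy at most $\mathcal E$ that follow the orbits of a Smale horseshoe for a time of order $\mathcal E^{1/3}$, with exponential sensitivity to initial data. We also prove that the effective core model of Dobrowolski and Szczęsny has horseshoes for a heavy Higgs field, as they suggested, and for a light one, where they expected regular motion.

## 1. Introduction

Chaos in Hamiltonian systems is usually diagnosed by Poincaré sections, Lyapunov exponents or curvature criteria. These give evidence rather than proof. A proof is provided by a horseshoe, a hyperbolic invariant set whose orbits realize all sequences of two symbols [1]. A horseshoe implies positive topological entropy and survives small perturbations.

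For Yang–Mills fields the subject began with spatially homogeneous configurations [2]. In the monopole sector, Kawabe and Ohta [3] found numerically that spherical perturbations become chaotic above a critical strength. Dobrowolski and Szczęsny [4], following Salasnich [5], reduced the monopole core to two degrees of freedom. From the curvature of the Jacobi metric they inferred a signature of chaos for large Higgs mass and regular motion for small Higgs mass. More recently, Canfora, Grandi, Oyarzo and Oliva [6] obtained the mechanical system (5) below from a cylindrical ansatz and observed chaos in it numerically. We know of no proof of chaos in any of these three settings. Rigorous finite-time symbolic dynamics is known for small solutions of certain wave equations on a torus, through a different, resonant mechanism [7].

In this paper we prove three results.

- The homogeneous system (5) has a horseshoe for every $\lambda\ge0$ (Theorem 1).
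- The core model of [4] has horseshoes in both the heavy and the light Higgs regime (Theorem 2).
- For every $\lambda\ge0$, exact solutions of the field equations follow the horseshoe on a shell of radius $R$ for a time proportional to $R$ (Theorem 3).

The last is the main result, and it involves no truncation of the theory. Ordinary continuous dependence would give only a time of order $\log R$.

Section 2 recalls the model and derives the theorems. Section 3 contains remarks. The Appendix proves an inequality for Legendre polynomials and the shadowing statement used for the field equations.

## 2. Spherical excitations of the monopole and their horseshoes

The Georgi–Glashow Lagrangian, with gauge coupling $e>0$, $v>0$ and $\lambda\ge0$, is
$$\mathcal L=-\tfrac14F^a_{\mu\nu}F^{a\mu\nu}+\tfrac12D_\mu\phi^aD^\mu\phi^a-\tfrac\lambda4(\phi^2-v^2)^2 .\tag{1}$$
In the conventions of [4], the time-dependent 't Hooft–Polyakov ansatz reads
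$$\phi^a=\frac{x^a}{er}X(t,r),\qquad A^a_k=\epsilon_{aki}x^i\,\frac{w(t,r)-1}{er^2},\qquad A_0^a=0 .\tag{2}$$
In the sector of unit charge, $(X,w)=(0,1)$ at $r=0$ and $(X,w)\to(ev,0)$ at infinity. A smooth static solution of finite energy exists for every $\lambda\ge 0$ [8]. We fix one and call it the monopole.

Put $Y=\sqrt2\,w/r$, $q=(X,Y)$, $\beta=\lambda/e^2$ and $\mu^2=\lambda v^2$. The Higgs mass is $\sqrt2\mu$. The field equations reduce exactly to
$$q_{tt}+\nabla U(q)=\mathcal Dq,\qquad \mathcal Dq=q_{rr}+\frac2rq_r+\frac1{r^2}(0,Y),\tag{3}$$
$$U=\tfrac18Y^4+\tfrac12X^2Y^2+\tfrac\beta4X^4-\tfrac{\mu^2}2X^2 .\tag{4}$$
The conserved energy is
$$\mathcal E=\frac{4\pi}{e^2}\int_0^\infty\Big[\frac{r^2}2(X_t^2+X_r^2)+w_t^2+w_r^2+\frac{(w^2-1)^2}{2r^2}+w^2X^2+\frac{\beta r^2}4(X^2-e^2v^2)^2\Big]dr .$$
We begin with the homogeneous system
$$\ddot q=-\nabla U(q).\tag{5}$$

By a *horseshoe* we mean a compact hyperbolic set, in a three-dimensional regular level of the first integral, on which the flow is a suspension of the full shift on two symbols. We use three standard facts [1, 9].

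- **(F1)** A transverse homoclinic orbit of a hyperbolic periodic orbit produces a horseshoe.
- **(F2)** Horseshoes persist under $C^1$-small perturbations of the flow. Their stable and unstable directions are Hölder continuous.
- **(F3)** (Katok) If a smooth surface diffeomorphism has a compact invariant set of positive entropy, it has a horseshoe in every neighbourhood of that set.

### Massive Higgs field

Let $\lambda>0$. Set $\kappa=1/\beta$, $X=\mu\sqrt\kappa\,x$ and $Y=\mu\eta$, and measure time in units of $1/\mu$. Then (5) becomes
$$\ddot x=x-x^3-x\eta^2,\qquad \ddot\eta=-\tfrac12\eta^3-\kappa x^2\eta ,\tag{6}$$
with the first integral
$$\mathcal H=\tfrac12\dot\eta^2+\tfrac18\eta^4+\kappa\big(\tfrac12\dot x^2+V(x)+\tfrac12x^2\eta^2\big),\qquad V=\tfrac14x^4-\tfrac12x^2 .$$
We include the limiting value $\kappa=0$, which is needed for Theorem 2.

**Lemma 1.** *System (6) has a horseshoe for every $\kappa\ge0$.*

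The approach is that of Lerman, Grotta Ragazzo and Yagasaki for saddle-centre loops [10]. Here the centre has zero frequency, and the leading splitting term vanishes for infinitely many $\kappa$, so we argue directly.

*Proof.* The plane $x=\dot x=0$ is invariant. Near the origin it is filled with hyperbolic periodic orbits $\Gamma_\epsilon$, on which $\mathcal H=\epsilon>0$. The origin has the homoclinic orbit $x_0=\sqrt2\operatorname{sech}t$, $\eta=0$.

The unstable manifolds of the $\Gamma_\epsilon$ and of the origin form the centre-unstable manifold $W^u$. Near $x_0$ it has any prescribed finite smoothness. The derivatives of its orbits with respect to the initial point, taken at $x_0$, are $o(e^{|t|})$ as $t\to-\infty$ [11]. The manifold $W^s$ is its time reverse.

On the section $\dot x=0$ near $x=\sqrt2$, write $(y,p)=(\eta,\dot\eta)$. The variational equations along $x_0$ decouple, and their $\eta$-solutions grow at most linearly. Hence $W^u$ meets the section in a graph $x=\Xi(y,p)$, and $W^s$ meets it in $x=\Xi(y,-p)$. Since $V'(\sqrt2)\ne0$, the splitting is measured by
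$$M(y,p)=V(\Xi(y,p))-V(\Xi(y,-p)).$$
The symmetry $\eta\to-\eta$ makes $M$ odd in each variable. Both coordinate axes therefore give curves of homoclinic points.

It suffices to show that $dM\ne0$ at all small nonzero points of one axis. At such points $TW^u\cap TW^s$ is spanned by the vector field and the tangent to the homoclinic curve. On this curve $\mathcal H$ vanishes at $(y,p)=0$ and is positive elsewhere, so its derivative is nonzero at some point. There $W^u(\Gamma_\epsilon)$ and $W^s(\Gamma_\epsilon)$ are transverse within their level, and (F1) applies.

*Expansion.* Take the solution on $W^u$ for $t<0$ and the solution on $W^s$ for $t>0$, both with data $(y,p)$. Expand them in homogeneous terms in $(y,p)$:
$$x=x_0+x_2+\dots,\qquad \eta=\eta_1+\eta_3+\dots,\qquad M=M_2+M_4+\dots$$
Write $n=2\kappa=s(s+1)$ with $s\ge0$, and $\sigma=\operatorname{sech}^2t$. Then
$$\ddot\eta_1+n\sigma\eta_1=0,\qquad \ddot x_2-x_2+3x_0^2x_2=-x_0\eta_1^2,\qquad \ddot\eta_3+n\sigma\eta_3=-\tfrac12\eta_1^3-nx_0x_2\eta_1 .\tag{7}$$
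The growth bound above implies that $x_2$ decays exponentially, while $\eta_1$ and $\eta_3$ grow at most polynomially.

The derivative of $\frac12\dot x^2+V(x)$ is $-x\dot x\eta^2$, so $M_2=-\int_{\mathbb R} x_0\dot x_0\eta_1^2\,dt$. For $\kappa=0$ we have $\eta_1=y+pt$ and $M_2=4yp$, which settles this case.

For $\kappa>0$, the value of $\mathcal H$ for $t<0$ minus its value for $t>0$ is $\kappa M(1+O(y^2))$. Evaluating the Taylor coefficients of $\mathcal H$ at $t=\pm\infty$ gives
$$\kappa M_2=-\big[\tfrac12\dot\eta_1^2\big]_{-\infty}^{\infty},\qquad\text{and, if }M_2=0,\qquad \kappa M_4=-\big[\dot\eta_1\dot\eta_3+\tfrac18\eta_1^4\big]_{-\infty}^{\infty}.\tag{8}$$

*Non-integer $s$.* The Legendre function $P(t)=P_s(\tanh t)$ solves the first equation in (7) and tends to $1$ as $t\to+\infty$. Constancy of the Wronskian and reflection in $t$ give $\dot\eta_1(\pm\infty)=P(0)p\mp\dot P(0)y$. Since $P_s(0)P_s'(0)=\pi^{-1}\sin\pi s$ [12],
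$$\kappa M_2=\frac2\pi\,yp\,\sin\pi s .$$
This proves the lemma unless $s$ is a positive integer.

*Integer $s\ge1$.* A second solution is $Q=Q_s(\tanh t)=tP-S(\tanh t)$. Here $S$ is a polynomial with $S(1)=h_s=1+\frac12+\dots+\frac1s$ [12]. Write $\eta_1=aP+bQ$. Since $P$ and $Q$ have opposite parities, $b=0$ is one of the coordinate axes.

Both $\dot\eta_1-bP$ and $\dot P$ decay exponentially. We may therefore replace $\dot\eta_1\dot\eta_3$ in (8) by $b(P\dot\eta_3-\dot P\eta_3)$. By (7),
$$-\kappa M_4=\int_{\mathbb R}\Big[\tfrac12\eta_1^3(\dot\eta_1-bP)-nb\,Px_0x_2\eta_1\Big]dt .$$
The coefficient of $a^3b$ in the first term is $\frac12\big(\frac{d}{dt}(P^3Q)-P^4\big)$. Hence the coefficient of $a^3b$ in $\kappa M_4$ is $I_1-I_2$, where
$$I_1=2n\int_0^\infty x_0x_2P^2dt,\qquad I_2=\int_0^\infty(1-P^4)\,dt-h_s ,\tag{9}$$
and $x_2$ is taken at $(a,b)=(1,0)$. The Appendix shows that $I_1>I_2$ for every integer $s\ge1$. Thus $\partial_bM(a,0)\ne0$ for small $a\ne0$. ∎

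### Massless Higgs field

For $\lambda=0$ there is no saddle. Instead, $U$ has an infinite channel along the $X$ axis. Adiabatic excursions into such channels are the mechanism for chaos proposed in [2]. We combine them with a topological horseshoe argument of the type in [13].

**Lemma 2.** *The system $\ddot X=-XY^2$, $\ddot Y=-(X^2+\frac12Y^2)Y$ has a horseshoe at energy $\frac12$.*

*Proof.* Start at $X=0$, $\dot X>0$, with $u=(Y,\dot Y)$ small and nonzero. For $X>0$ define $I$ and $\psi$ by $Y=\sqrt{2I/X}\sin\psi$ and $\dot Y=\sqrt{2IX}\cos\psi$. Then $\dot X^2+2IX+\frac14Y^4=1$, and
$$\dot\psi=X+\frac{\dot X}{2X}\sin2\psi+\frac{Y^2}{2X}\sin^2\psi,\qquad \frac{\dot I}I=-\frac{\dot X}X\cos2\psi-\frac{Y^2}{2X}\sin2\psi .$$

Fix a large $L$. While $X\ge L$, these equations and $\ddot X=-2I\sin^2\psi$ give
$$\frac d{dt}\Big(\log I+\frac{\dot X\sin2\psi}{2X^2}\Big)=O\Big(\frac{|\ddot X|}{X^2}+\frac{|\dot X|}{X^3}\Big),\qquad \frac d{dt}\Big(\dot X-\frac{I\sin2\psi}{2X}\Big)=-I\big(1+O(L^{-2})\big).$$
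Since $X$ is concave and $|\dot X|\le1$, the first right-hand side has integral $O(L^{-2})$. So $I=I_0(1+O(L^{-2}))$ throughout the excursion, where $I_0$ is the value at entry.

With time counted from entry, the second relation gives
$$\dot X=1-I_0t\,(1+O(L^{-2}))+O(LI_0).$$
The orbit therefore returns to $X=L$. Up to relative errors $O(L^{-2})+o(1)$ as $u\to0$, the excursion lasts $2/I_0$, and $\psi$ increases by $\int X\,dt=\frac23I_0^{-2}$.

For $0\le X\le L$ and $u\to0$, we have $X=t+o(1)$, and $Y$ solves $\ddot Y+t^2Y=0$ up to an error $o(|u|)$. Write the solution of this linear equation with data $u$ as
$$\sqrt{\pi t/2}\,\big(aJ_{-1/4}(t^2/2)+bJ_{1/4}(t^2/2)\big),$$
and use $(a,b)$ as coordinates for $u$. They are positive multiples of $Y(0)$ and $\dot Y(0)$. By the asymptotics of Bessel functions, $(\dot Y^2+t^2Y^2)/2t\to I_+(u)$, where
$$I_\pm(u)=a^2+b^2\pm\sqrt2\,ab .$$

Let $f(u)$ be the value of $(Y,\dot Y)$ at the next zero of $X$. Let $\Theta(u)$ be the total clockwise angle through which this vector has turned, in the coordinates $(a,b)$. Both are smooth for small $u\neq0$. Apply time reversal to the last part of the orbit, and let first $u\to0$ and then $L\to\infty$. This gives
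$$I_-(f(u))/I_+(u)\to1,\qquad I_+(u)^2\,\Theta(u)\to\tfrac23\qquad(u\to0).\tag{10}$$

Let $\vartheta$ be the polar angle of $(a,b)$, and for small $\epsilon$ put
$$B=\{|\vartheta|\le\pi/4,\ \epsilon\le I_+\le2\epsilon\}.$$
Call a path in $B$ *crossing* if it joins the sides $I_+=\epsilon$ and $I_+=2\epsilon$. The function $\vartheta-\Theta$ is a continuous branch of the polar angle of $f(u)$. On these two sides it is asymptotic to $-\frac23\epsilon^{-2}$ and $-\frac16\epsilon^{-2}$.

Choose two distinct intervals $A_i=2\pi k_i+[-\pi/4,\pi/4]$, $i=0,1$, with $k_i\in\mathbb Z$, lying between its values on the two sides. The sets
$$K_i=\{u\in B: f(u)\in B,\ \vartheta(u)-\Theta(u)\in A_i\}$$
are compact and disjoint.

Every crossing path has a subpath on which $\vartheta-\Theta$ runs exactly through $A_i$. On the rays $\vartheta=\pm\pi/4$ we have $I_+/I_-=3\pm2\sqrt2$. By (10), $I_+\circ f$ is below $\epsilon$ at one end of this subpath and above $2\epsilon$ at the other. So every crossing path has a subpath in $K_i$ whose image is again crossing.

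By induction and compactness, every two-sided itinerary through $K_0,K_1$ is realized. Thus $f$ has a compact invariant set of entropy at least $\log2$. Extend $f$ from a neighbourhood of the disc $B$ to a diffeomorphism of the sphere, and apply (F3). By the symmetry $X\to-X$, the Poincaré map of the flow is $f^2$, so the flow has a horseshoe. ∎

Together the lemmas give the first result.

**Theorem 1.** *For all $e,v>0$ and $\lambda\ge0$, system (5) has a horseshoe.*

### The core model

In [4] the fields in the ball $r\le r_0$ are taken to be $\phi^a=x^aH_*q^1(t)$ and $A^a_k=\epsilon_{aki}x^iK_*q^2(t)$, with nonzero constants $H_*,K_*$. We let $(q^1,q^2)$ range over the whole plane, since the equations of motion do not preserve their signs.

Put $\ell=\sqrt{5/7}\,r_0$, $X=e\ell H_*q^1$ and $Y=\sqrt2\,e\ell K_*q^2$. Up to a factor and an additive constant, the Lagrangian (13)–(14) of [4] becomes
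$$\tfrac12|\dot q|^2-U(q)-\frac{Y^3+2X^2Y}{\sqrt2\,\ell}-\frac{25}{14\ell^2}(X^2+2Y^2).\tag{11}$$

**Theorem 2.** *There are absolute constants $\beta_0,M_0>0$ with the following properties.*

*(a) If $\lambda/e^2\le\beta_0$, then for any $v$ and $r_0$ the model (11) has a horseshoe at every sufficiently large energy.*

*(b) If $\mu r_0\ge M_0$, then for any $e$ the model (11) has a horseshoe.*

*Proof.* (a) At energy $E$, substitute $q(t)=k\tilde q(kt)$ with $k=(2E)^{1/4}$. The new energy is $\frac12$. The new potential differs from that of Lemma 2 by a quartic polynomial with coefficients $O(\beta)+O(1/k)$. Now apply (F2).

(b) By (a), we may assume that $\kappa\le1/\beta_0$. In the variables of (6), with $\delta=1/(\mu\ell)$, the equations are
$$\ddot x=x-x^3-x\big(\eta^2+2\sqrt2\,\delta\eta+\tfrac{25}7\delta^2\big),$$
$$\ddot\eta=-\tfrac12\eta^3-\tfrac3{\sqrt2}\delta\eta^2-\tfrac{50}7\delta^2\eta-\kappa x^2(\eta+\sqrt2\,\delta).$$
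They conserve
$$\mathcal H+\tfrac\delta{\sqrt2}(\eta^3+2\kappa x^2\eta)+\tfrac{25}{14}\delta^2(\kappa x^2+2\eta^2).$$
The equations and this integral are smooth in $(\kappa,\delta)$, also at $\kappa=0$. By Lemma 1 and (F2), horseshoes exist for all parameters in a neighbourhood of the compact segment $[0,1/\beta_0]\times\{0\}$. This gives a threshold for $\delta$ that is uniform in $\kappa$. ∎

### The field equations

Write $z=(q,q_t)$. Let $\Lambda$ be a horseshoe of (5), and let $\Phi^t$ be the flow. Let $\gamma\in(0,1]$ be a lower bound for the exponential rates of contraction and expansion on $\Lambda$. The following statement is proved in the Appendix.

**Proposition.** *Given $d,C_1>0$, there are $\chi\in(0,1/100)$ and $\nu,C>0$ such that the following holds for all large $R$, with $T=\chi R$. To every orbit $Z(t)$ in $\Lambda$ one can assign a smooth solution $z$ of the field equations on $0\le t\le T$, of the form (2), such that:*

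1. *its initial data equal those of the monopole for $|r-R|\ge3T$, and $\mathcal E\le CR^3$;*
2. *$|z(t,r)-Z(t)|\le d/2$ for $0\le t\le T$ and $|r-R|\le T$;*
3. *if two orbits satisfy $|Z(t)-\tilde Z(t)|\le C_1e^{-\gamma(t_*-t)}$ on $[0,t_*]$, with $t_*\le T$, then $\|z(0,\cdot)-\tilde z(0,\cdot)\|_{C^1}\le Ce^{-\nu t_*}$.*

**Theorem 3.** *Let $e,v>0$ and $\lambda\ge0$. There are $\chi,t_0,d,\nu,C>0$ such that the following holds for all large $R$, with $T=\chi R$ and $N=\lfloor T/t_0\rfloor$.*

*For every word $\omega\in\{0,1\}^N$ there is a smooth, spherically symmetric solution $z_\omega$ of the Georgi–Glashow equations on $0\le t\le T$, of unit charge and energy at most $CR^3$. On the shell $|r-R|\le T$ it stays within $d/2$ of an orbit of $\Lambda$. If $\omega$ and $\omega'$ first differ in the $k$-th letter, then*
$$\|z_\omega(0,\cdot)-z_{\omega'}(0,\cdot)\|_{C^1}\le Ce^{-\nu kt_0},$$
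$$|z_\omega(kt_0,r)-z_{\omega'}(kt_0,r)|\ge d\qquad\text{for all }|r-R|\le T .$$

*Proof.* Each local strong unstable manifold of $\Lambda$ meets $\Lambda$ in a Cantor set. By compactness and the product structure of $\Lambda$, there are $d,C_0>0$ such that every $Z\in\Lambda$ has a partner $Z^*\in\Lambda$ with
$$|Z-Z^*|\ge4d,\qquad |\Phi^{-t}Z-\Phi^{-t}Z^*|\le C_0e^{-\gamma t}\quad(t\ge0).$$
Choose $t_0$ so that $C_0\sum_{j\ge1}e^{-\gamma jt_0}\le d$.

Assign any point of $\Lambda$ to the empty word. For $\omega$ of length $k-1$, define
$$Z_{\omega0}=Z_\omega,\qquad Z_{\omega1}=\Phi^{-kt_0}\big((\Phi^{kt_0}Z_\omega)^*\big).$$
The $k$-th letter changes the orbit by at most $C_0e^{-\gamma(kt_0-t)}$ for $t\le kt_0$.

Suppose two words first differ in the $k$-th letter. Their orbits are then at least $2d$ apart at time $kt_0$, and at most $(C_0+2d)e^{-\gamma(kt_0-t)}$ apart before that time. Apply the Proposition with $C_1=C_0+2d$. ∎

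## 3. Remarks

By Theorem 3, an energy $\mathcal E$ suffices for all words of length $c\,\mathcal E^{1/3}$, whatever the Higgs mass. During this time initial differences are amplified by a factor $\exp(c'\mathcal E^{1/3})$. This also holds in the energy norm, because the data differ only in a volume $O(R^3)$. The result is consistent with the onset of chaos at large perturbations seen in [3].

Theorem 2(b) proves the heavy Higgs prediction of [4]. Theorem 2(a) shows that the light Higgs prediction fails at large energy. The curvature criterion for regularity used there assumes that the accessible region has no boundary, which is not the case for (11).

The chaos in Theorem 3 lasts a finite time and occupies a shell around the core. Spherical excitations do radiate, as the numerical and linear analyses of the BPS monopole in [14] show, so we do not expect permanent chaos at finite energy. Our constants are not explicit, and we make no claim about the measure of the chaotic set. For the core model, the range $\lambda/e^2>\beta_0$, $\mu r_0<M_0$ is not covered. Theorems 1 and 3 have no such restriction.

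## 4. Appendix

### The inequality $I_1>I_2$

Let $s\ge1$ be an integer. Put $\tau=\tanh t$, and let a prime denote $d/d\tau$. Define
$$D=(1-\tau^2)P'^2,\qquad g=\tfrac12(D+nP^2).$$
Legendre's equation gives $\dot g=\tau D$ and $\frac d{dt}(\sigma g)=\frac n2x_0\dot x_0P^2$.

The operator $\mathsf L=\partial_t^2-1+3x_0^2$ satisfies
$$\mathsf L(x_0g)=x_0(\ddot g-2\tau\dot g+4\sigma g),\qquad \mathsf L\Big(\dot x_0\int_0^tk\Big)=x_0\big(2(1-2\sigma)k-\tau\dot k\big).$$
For $k=g+D$ the two right-hand sides add up to $x_0(2g-D)=nx_0P^2$. The decaying solution in (7) with $\dot x_2(0)=0$ is unique, so
$$x_2=-\frac1n\Big(x_0g+\dot x_0\int_0^t(g+D)\Big).$$
Substituting in (9) and integrating by parts, we obtain
$$I_1=\frac1n\int_0^1(D+nP^2)(3D-nP^2)\,d\tau=\frac1{3n}\int_0^1(3D-nP^2)^2d\tau .\tag{A.1}$$
The last step uses $P^2(3D-nP^2)=((1-\tau^2)P^3P')'$, whose integral vanishes.

For $s=1$ this gives $I_1=\frac23$, while $I_2=\frac13$. For $s\ge2$ we show that $I_1>\log2>I_2$.

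Expand $P^2=\sum c_jP_j$ over even $j\le2s$. Since $3D-nP^2=\frac32((1-\tau^2)(P^2)')'+2nP^2$,
$$I_1=\frac1{3n}\sum_j\frac{c_j^2}{2j+1}\Big(2n-\frac32j(j+1)\Big)^2 .$$
Here $c_0=1/(2s+1)$ and $c_{2s}=\alpha_s^2/\alpha_{2s}$, where $\alpha_k=4^{-k}\binom{2k}k$. Wallis' bounds $\frac1{\pi(k+1/2)}<\alpha_k^2<\frac1{\pi k}$ give $c_{2s}^2>8s/(\pi(2s+1)^2)$. Keeping only $j=0$ and $j=2s$, we find
$$I_1>\frac{4s(s+1)}{3(2s+1)^2}+\frac{8s^2(4s+1)}{3\pi(s+1)(2s+1)^2}\ge\frac8{25}+\frac{32}{25\pi}>0.72>\log2 ,\tag{A.2}$$
because both fractions increase with $s$.

Next expand $P^4=\sum d_jP_j$ over even $j$. Products of Legendre polynomials have nonnegative Legendre coefficients [12], so $d_j\ge0$. The value and the derivative at $\tau=1$ give $\sum d_j=1$ and $\sum d_j\,j(j+1)=4n$. Also $\int_0^1(1-P_j)(1-\tau^2)^{-1}d\tau=h_j$ for even $j$, with $h_0=0$.

Let $\gamma_E$ be Euler's constant. DeTemple's inequality [15] states that
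$$0<h_j-\log(j+\tfrac12)-\gamma_E<\frac1{24j^2}\qquad(j\ge1).$$
It implies $h_j\le\gamma_E+\frac12\log(j^2+j+1)$, which also holds for $j=0$. By Jensen's inequality,
$$I_2=\sum_jd_jh_j-h_s\le\gamma_E+\log(2s+1)-h_s<\log2 .\tag{A.3}$$
This completes the proof of Lemma 1. ∎

### Proof of the Proposition

We construct an approximate solution with error $e^{-KT}$, where $K$ is as large as we please, and then compare it with an exact solution. The construction combines exponential dichotomy with analytic norms of shrinking radius. Such norms come from the abstract Cauchy–Kovalevskaya theorem and have been used for modulations of periodic waves [16]. Constants $C$ in Steps 1–3 are independent of $Z$, $R$ and $\chi$.

**Step 1. Coordinates along the orbit.** Let $F$ and $H$ be the vector field and the energy of (5). Let $e_1(t),e_2(t)$ be continuous unit stable and unstable vectors along $Z(t)$. They satisfy $DF\,e_i-\dot e_i=\lambda_ie_i$, with $\lambda_i=\langle DF\,e_i,e_i\rangle$. For $t\ge t'$,
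$$\exp\int_{t'}^t\lambda_1\le Ce^{-\gamma(t-t')},\qquad \exp\Big(-\int_{t'}^t\lambda_2\Big)\le Ce^{-\gamma(t-t')}.\tag{A.4}$$

For $\zeta=(\theta,\zeta_\perp)$ with $\zeta_\perp=(\varepsilon,u_1,u_2)$, define
$$\Psi_t(\zeta)=\Phi^\theta\big(Z+u_1e_1+u_2e_2+\varsigma\nabla H(Z)\big),$$
where the small number $\varsigma$ is fixed by $H(\Psi_t(\zeta))=H(Z)+\varepsilon$. By compactness of $\Lambda$, these maps are holomorphic on a fixed complex ball, with uniformly bounded $D\Psi_t$ and $D\Psi_t^{-1}$.

With $z=\Psi_t(\zeta)$, equation (3) becomes
$$\zeta_t=A(t)\zeta+\mathcal N(t,\zeta_\perp)+\mathcal R(\zeta),\qquad \mathcal R(\zeta)=D\Psi_t(\zeta)^{-1}(0,\mathcal Dq).\tag{A.5}$$
Here $A\zeta+\mathcal N$ represents the flow of (5), and $\mathcal N=O(|\zeta_\perp|^2)$. This part does not depend on $\theta$, since $\Phi^\theta$ commutes with the flow. Its $\varepsilon$-component vanishes, since $H$ is conserved. The system $\dot\zeta=A\zeta$ has the form
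$$\dot\theta=a_0\varepsilon,\qquad\dot\varepsilon=0,\qquad\dot u_i=\lambda_iu_i+a_i\varepsilon ,\tag{A.6}$$
with bounded coefficients.

**Step 2. Norms.** Put $\xi=r-R$, $\rho(t)=\frac R2e^{-t/T}$ and $J=\lfloor\gamma T/4\rfloor$. Let $\Pi$ truncate a power series in $\xi$ at degree $J$. For $f=\sum f_j(t)\xi^j$ with continuous coefficients, define
$$\|f\|_k=\sum_{j\ge0}(j+1)^{-k}\sup_{0\le t\le T}\rho(t)^j|f_j(t)|,\qquad k=0,1,2 .$$
Norms of vectors are sums over components. Then
$$\|fg\|_k\le\|f\|_0\|g\|_k,\qquad \|\mathcal Df\|_2\le CR^{-2}\|f\|_0,\tag{A.7}$$
$$\Big\|\int_0^tf\Big\|_{k-1}\le2T\|f\|_k,\qquad \|\Pi f\|_{k-1}\le T\|f\|_k\qquad(k=1,2).\tag{A.8}$$
The estimate for $\mathcal D$ uses $\rho>R/6$ and $\|1/r\|_0\le2/R$. The estimates (A.8) use $\int_0^te^{-j(t-t')/T}dt'\le2T/(j+1)$ and $J+1\le T$.

The norm $\|\cdot\|_0$ is a Banach algebra norm, so bounded holomorphic functions act as Lipschitz maps on a small ball. On that ball, (A.7) gives
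$$\|\mathcal N(\zeta)-\mathcal N(\tilde\zeta)\|_1\le C(\|\zeta\|_0+\|\tilde\zeta\|_0)\,\|\zeta_\perp-\tilde\zeta_\perp\|_1,\tag{A.9}$$
$$\|\mathcal R(\zeta)\|_2\le CR^{-2},\qquad\|\mathcal R(\zeta)-\mathcal R(\tilde\zeta)\|_2\le CR^{-2}\|\zeta-\tilde\zeta\|_0 .\tag{A.10}$$

**Step 3. The truncated equation.** On polynomials in $\xi$ of degree at most $J$, use the norm
$$[\![\zeta]\!]=\|\theta\|_0+T\|\zeta_\perp\|_1\ \ge\ \|\zeta\|_0 .$$
For such a polynomial $g=(g_\theta,g_\varepsilon,g_1,g_2)$, let $\mathcal Gg$ solve $\dot\zeta=A\zeta+g$ with
$$\theta(0)=\varepsilon(0)=u_1(0)=0,\qquad u_2(T)=0 .$$
For $j\le J$ we have $(\rho(t)/\rho(t'))^j\le e^{\gamma|t-t'|/4}$, so the decay (A.4) survives in our norms. From (A.6) and (A.8) we get, in turn,
$$\|\varepsilon\|_1\le2T\|g_\varepsilon\|_2,\qquad\|u_i\|_1\le C(\|\varepsilon\|_1+\|g_i\|_1),\qquad\|\theta\|_0\le CT(\|\varepsilon\|_1+\|g_\theta\|_1).$$
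Therefore
$$[\![\mathcal Gg]\!]\le CT\|(g_\theta,g_1,g_2)\|_1+CT^2\|g_\varepsilon\|_2\le C'T^2\|g\|_2 .\tag{A.11}$$

Apply the first bound to $\Pi\mathcal N$, whose $\varepsilon$-component is zero, and the second to $\Pi\mathcal R$. Since $T/R=\chi$,
$$[\![\mathcal G\Pi(\mathcal N+\mathcal R)(\zeta)]\!]\le C[\![\zeta]\!]^2+C\chi^2 .$$
By (A.9) and (A.10), the Lipschitz constant of this map on the ball $[\![\zeta]\!]\le2C\chi^2$ is $O(\chi^2)$. For small $\chi$ it has a unique fixed point $\zeta$ in that ball, and $\zeta$ is real.

Put $\hat z=(\hat q,\hat p)=\Psi_t(\zeta)$. By uniqueness, $\hat z$ does not depend on the signs chosen for $e_1,e_2$. On the complex disc $|\xi|\le4T$ we have $|\hat z-Z|\le C\chi^2$. The error in the field equation is
$$\hat z_t-F(\hat z)-(0,\mathcal D\hat q)=-D\Psi_t(\zeta)\,(1-\Pi)(\mathcal N+\mathcal R).$$
On the same disc it is bounded by
$$C\sup_{j>J}(j+1)^2(24\chi)^j\le C(96\chi)^{J+1}\le Ce^{-KT},\qquad K=\frac\gamma4\log\frac1{96\chi}.\tag{A.12}$$
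Cauchy's estimate gives the same bound for its $r$-derivative on $|\xi|\le3T$.

**Step 4. The exact solution.** Let $z_{\rm m}$ be the monopole. Fix a smooth cutoff $\varphi$ that equals $1$ on $[-2,2]$ and is supported in $[-3,3]$. Take the initial data
$$z(0,r)=z_{\rm m}(r)+\varphi(\xi/T)\big(\hat z(0,r)-z_{\rm m}(r)\big).$$
They are uniformly bounded in $C^1$ on $|\xi|\le3T$, which gives property 1.

For $t\le T$ the solution equals $z_{\rm m}$ on $|\xi|\ge4T$, and in particular near the origin. In the remaining region, (3) is a one-dimensional semilinear wave system whose conserved energy bounds $\sup|q|$. Hence the solution exists and is smooth on $[0,T]$.

On the trapezoid $|\xi|\le2T-t$, $0\le t\le T$, put $\delta=q-\hat q$ and $\delta_\pm=q_t-\hat p\pm\delta_r$. These vanish at $t=0$. As long as $|\delta|\le1$,
$$|\delta_t|+|(\partial_t\mp\partial_r)\delta_\pm|\le C(|\delta|+|\delta_+|+|\delta_-|)+Ce^{-KT}.$$
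Integration along characteristics and Gronwall's inequality give $|z-\hat z|\le Ce^{(L_0-K)T}$, with $L_0$ independent of $\chi$ and $R$.

Choose $\chi$ so small that $K\ge L_0+1$ and $C\chi^2\le d/4$. For large $R$ the assumption $|\delta|\le1$ then persists, and property 2 follows.

**Step 5. Dependence on the orbit.** Let $\alpha$ be a Hölder exponent of the stable and unstable directions. Put $\nu=\gamma\min(\alpha,\frac14)$ and $m(t)=\min(1,e^{\nu(t-t_*)})$.

Under the hypothesis of property 3, and with a suitable choice of signs, the triples $(Z,e_1,e_2)$ of the two orbits differ by at most $Cm(t)$ on $[0,T]$. The functions $\Psi_t$, $D\Psi_t^{-1}$, $A$ and $\mathcal N$ depend smoothly on this triple, so they also differ by at most $Cm(t)$.

Let $[\![\zeta]\!]_m=[\![\zeta/m]\!]$, and weight the norms $\|\cdot\|_k$ in the same way. The estimates (A.7) remain valid, with the weight on either factor of a product. The estimates (A.8) remain valid because $m$ is nondecreasing. So does (A.11), because $m(t')/m(t)\le e^{\gamma|t-t'|/4}$.

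The two fixed points satisfy
$$\zeta-\tilde\zeta=\mathcal G\Pi\big[(A-\tilde A)\tilde\zeta+(\mathcal N+\mathcal R)(\zeta)-(\tilde{\mathcal N}+\tilde{\mathcal R})(\tilde\zeta)\big].$$
The terms $(A-\tilde A)\tilde\zeta$ and $(\mathcal N-\tilde{\mathcal N})(\tilde\zeta)$ have no $\varepsilon$-component, and their weighted norms $\|\cdot\|_1$ are at most $C\|\tilde\zeta_\perp\|_1$. The weighted norm $\|\cdot\|_2$ of $(\mathcal R-\tilde{\mathcal R})(\tilde\zeta)$ is at most $CR^{-2}$. Estimating the remaining differences as in Step 3, we obtain
$$[\![\zeta-\tilde\zeta]\!]_m\le C\chi^2[\![\zeta-\tilde\zeta]\!]_m+C\chi^2 .$$
For small $\chi$ this gives $[\![\zeta-\tilde\zeta]\!]_m\le1$. At $t=0$ the two approximate solutions therefore differ by at most $Cm(0)=Ce^{-\nu t_*}$ on the disc $|\xi|\le4T$. Cauchy's estimate and the definition of the initial data give property 3. ∎
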